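\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Rotw}{\mathrm{Rot}_{\mathrm{weak}}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{A short proof of the generalized line translation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's line translation theorem for
homeomorphisms of the open annulus with the intersection property.
From the theorem of Guillou and Sauzet we get two angle functions, one
bounding the rotation from below and the other from above. A max--min
formula merges them into one function, and the required line is a
component of a level set.
\end{abstract}
\maketitle

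\section{Introduction}

We work on the open annulus $\A=\R/\Z\times\R$, with lower end $S$ and
upper end $N$. The universal covering is $\pi:\R^2\to\A$, and we put
\[
T(x,y)=(x+1,y),\qquad p_1(x,y)=x .
\]
An \emph{essential line} is a properly embedded copy of $\R$ in $\A$
that runs from $S$ to $N$. An \emph{essential circle} is a Jordan curve
that separates $S$ from $N$. Throughout the paper, $f$ is a
homeomorphism of $\A$ isotopic to the identity and $F$ is a lift of
$f$. Thus $f$ fixes both ends and $F$ commutes with $T$. The map $f$
has the \emph{intersection property} if no essential circle is disjoint
from its image.

Rotation numbers are taken in the sense of \cite{LC,W}. Let $z\in\R^2$
project to a positively recurrent point of $f$. This point has
\emph{rotation number} $\rho\in\R$ if
\[
\frac{p_1(F^{n_k}(z))-p_1(z)}{n_k}\longrightarrow\rho
\]
whenever $n_k\to+\infty$ and $f^{n_k}(\pi(z))\to\pi(z)$. These numbers
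form the set $\Rot(F)$. A \emph{Farey interval} is an interval
$]\frac pq,\frac{p'}{q'}[$, where $p,p',q,q'$ are integers with
$q,q'\geq1$ and $qp'-pq'=1$. Our purpose is a simpler proof of the
following result.

\begin{thm}[Wang {\cite[Theorem 1]{W}}]\label{thm:main}
Suppose that $f$ has the intersection property, and that the closure of
$\Rot(F)$ is a nonempty subset of a Farey interval
$I=\,]\frac pq,\frac{p'}{q'}[$. Then some essential line $\gamma$ has
pairwise disjoint iterates $\gamma,f(\gamma),\dots,f^{q+q'-1}(\gamma)$.
For every $\rho\in I$, they are cyclically ordered like the
corresponding iterates of a vertical line under the rotation of angle
$\rho$.
\end{thm}

Results of this type were proved by Kwapisz \cite{K} on the torus and
by B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP} on the closed
annulus. B\'eguin, Crovisier and Le Roux \cite{BCL} treated
conservative homeomorphisms of the open annulus, and Wang weakened
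their hypothesis to the intersection property.

Both \cite{BCL} and \cite{W} start from a theorem of Guillou and Sauzet
(Theorem \ref{thm:GS} below). That theorem gives a line disjoint from
its image under \emph{one} map $T^{-m}F^n$, and the line depends on the
map. The difficulty is to deal with both endpoints of $I$ by the same
line; already for $I=\,]0,1[$ this is a question that Guillou's theorem
left open \cite[Introduction]{G}. The earlier proofs show that a
suitable lift is conjugate to a translation, and then apply Theorem
\ref{thm:GS} again in the quotient of the plane by that lift. In
\cite{W} this leads to three cases. They are handled with equivariant
maximal brick decompositions, Franks' lemma, recurrence in finite
covers, and an operation on lines based on a theorem of
Ker\'ekj\'art\'o. The cyclic order is then obtained from
\cite[Proposition 4.1]{BCLP}.

We keep Theorem \ref{thm:GS}, which is the only dynamical result we
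quote, and dispense with the quotient annulus and with all the tools
just listed. Instead we replace lines by functions. Theorem
\ref{thm:GS} leads to two angle functions $u$ and $v$, unrelated to
each other, such that $u\circ F-u$ is bounded below and $v\circ F-v$ is
bounded above. For suitable $a<b$ in $I$, the function
\[
w=\sup_{n\in\Z}\ \min\bigl(u\circ F^n-na,\ v\circ F^n-nb\bigr)
\]
satisfies both bounds $a\leq w\circ F-w\leq b$. After smoothing, one of
its level sets contains the required line.

The ingredients have precedents. The principle that a lower and an
upper cohomological bound can be achieved simultaneously is due to
Bousch \cite[Th\'eor\`eme 1]{B}, for transitive maps of compact metric
spaces. Our Lemma \ref{lem:merge} is a noncompact variant, and suprema
along orbits are a standard device in that subject. The use of
circle-valued functions to produce cross sections goes back to
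Schwartzman \cite{Sc}, and Kwapisz \cite{K} finds his curves by
intersecting cross sections of a suspension. Lemma \ref{lem:powers} is
\cite[Lemma 7]{W}; we prove it in a different way. As in
\cite{BCL,W}, a rotation number is used to decide on which side of a
line its image lies.

Section 2 fixes the vocabulary. Section 3 states four lemmas and
deduces Theorem \ref{thm:main} from them, and Section 4 proves the
lemmas. Section 5 is not needed for Theorem \ref{thm:main}. It shows
that Wang's variant for the weak rotation set can be obtained with no
Brouwer theory at all.

\section{Preliminaries}

\subsection{Lifted lines}
A \emph{lifted line} is a component $\Gamma$ of $\pi^{-1}(\gamma)$,
where $\gamma$ is an essential line. By the Schoenflies theorem, a
homeomorphism of $\A$ isotopic to the identity makes $\gamma$ vertical.
Hence $\R^2\setminus\Gamma$ has two components $L(\Gamma)$ and
$R(\Gamma)$, and for every compact set $Q\subset\R^2$,
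\begin{equation}\label{eq:sides}
T^{-k}(Q)\subset L(\Gamma)\quad\text{and}\quad T^k(Q)\subset R(\Gamma)
\qquad\text{for all large }k .
\end{equation}
We write $\Gamma<\Gamma'$ if $\Cl(L(\Gamma))\subset L(\Gamma')$. This
is a strict partial order, and $\Gamma<T(\Gamma)$. By \eqref{eq:sides},
the maps $T^mF^n$ send left sides to left sides, so they preserve the
order.

Two disjoint lifted lines are always comparable. Indeed, if
$\Gamma'\subset R(\Gamma)$, the connected set $\Cl(L(\Gamma))$ misses
$\Gamma'$, and it meets $L(\Gamma')$ by \eqref{eq:sides}; so
$\Gamma<\Gamma'$. Symmetrically, $\Gamma'\subset L(\Gamma)$ gives
$\Gamma'<\Gamma$.

\subsection{Brouwer theory}
We use the following equivariant form of Brouwer's plane translation
theorem.

\begin{thm}[Guillou {\cite[Theorem 0.1]{G}}, Sauzet \cite{Sa}]\label{thm:GS}
Let $h$ be a homeomorphism of $\A$ isotopic to the identity, and let
$H$ be a lift of $h$ with no fixed point. Then $h(C)\cap C=\emptyset$
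for some essential circle $C$, or $H(\Gamma)\cap\Gamma=\emptyset$ for
some lifted line $\Gamma$.
\end{thm}

\subsection{Angle functions}
An \emph{angle function} is a continuous map $u:\R^2\to\R$ such that
$u\circ T=u+1$. Equivalently, $u-p_1$ is the lift of a continuous
function on $\A$. The \emph{displacement} of $u$ is the $T$-invariant
function
\[
Du=u\circ F-u .
\]
Since $u-p_1$ is bounded over every compact subset of $\A$, we may
replace $p_1$ by $u$ in the definition of a rotation number. Moreover
$\frac1n(u\circ F^n-u)$ is an average of $n$ values of $Du$. Therefore
every $\rho_0\in\Rot(F)$ satisfies
\begin{equation}\label{eq:rho}
\inf Du\leq\rho_0\leq\sup Du\qquad\text{for every angle function }u .
\end{equation}

\section{Proof of the line translation theorem}

The proof rests on four elementary lemmas, which are proved in Section
4. The first one lets us apply Theorem \ref{thm:GS} to the powers of
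$f$.

\begin{lem}\label{lem:powers}
If $f$ has the intersection property, so does $f^n$ for every $n\geq1$.
\end{lem}

The other three turn a line into a function, two functions into one,
and a function back into a line.

\begin{lem}\label{lem:oneside}
Let $\Gamma$ be a lifted line, and let $m\in\Z$ and $n\geq1$. If
$T^m(\Gamma)<F^n(\Gamma)$, some angle function $u$ satisfies
$Du\geq m/n$. If $F^n(\Gamma)<T^m(\Gamma)$, some angle function $u$
satisfies $Du\leq m/n$.
\end{lem}

\begin{lem}\label{lem:merge}
Let $a<b$, and let $u,v$ be angle functions with $\inf Du>a$ and
$\sup Dv<b$. Then some angle function $w$ satisfies $a\leq Dw\leq b$.
\end{lem}

\begin{lem}\label{lem:level}
Suppose that the displacement of some angle function takes all its
values in a bounded open interval $I$. Then there is an angle function
with the same property that vanishes on a lifted line.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
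Fix $\rho_0\in\Rot(F)$.

\smallskip
\emph{Step 1: an angle function with displacement in $I$.}
Let $r=m/n$, with $n\geq1$, be a rational number outside $\Rot(F)$. The
lift $T^{-m}F^n$ of $f^n$ has no fixed point, because such a point
would project to a periodic point with rotation number $r$. By Lemma
\ref{lem:powers} and Theorem \ref{thm:GS}, there is a lifted line
$\Gamma_r$ such that $T^m(\Gamma_r)$ and $F^n(\Gamma_r)$ are disjoint,
hence comparable. Lemma \ref{lem:oneside} gives an angle function whose
displacement is everywhere $\geq r$ or everywhere $\leq r$. By
\eqref{eq:rho}, the first alternative holds if $r<\rho_0$ and the
second if $r>\rho_0$.

Now choose $a,b\in I$ and rational numbers $r,r'$ with
\[
a<r<\inf\Rot(F)\leq\sup\Rot(F)<r'<b .
\]
We obtain angle functions $u,v$ with $Du\geq r$ and $Dv\leq r'$. By
Lemma \ref{lem:merge}, some angle function has its displacement in
$[a,b]\subset I$.

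\smallskip
\emph{Step 2: disjointness.}
By Lemma \ref{lem:level}, there are an angle function $w$ and a lifted
line $\Gamma$ such that $Dw$ takes its values in $I$ and $w=0$ on
$\Gamma$. Put $\gamma=\pi(\Gamma)$. A fraction $m/n\in I$ with $n\geq1$
satisfies
\[
n=q'(mq-np)+q(np'-mq')\geq q+q' .
\]
Let $0<n<q+q'$ and $m\in\Z$, so that $m/n\notin I$. On $T^m(\Gamma)$ we
have $w/n=m/n$. At a point of $F^n(\Gamma)$, the number $w/n$ is an
average of values of $Dw$, so it belongs to $I$. Hence $T^m(\Gamma)$
and $F^n(\Gamma)$ are disjoint. It follows that
$\gamma,f(\gamma),\dots,f^{q+q'-1}(\gamma)$ are pairwise disjoint.

\smallskip
\emph{Step 3: the cyclic order.}
Let $\rho\in I$, and let $m,n$ be as in Step 2. If
$T^m(\Gamma)<F^n(\Gamma)$, then $m/n\leq\rho_0$ by Lemma
\ref{lem:oneside} and \eqref{eq:rho}. Since $I$ contains $\rho_0$ and
$\rho$ but not $m/n$, we get $m<n\rho$. Otherwise
$F^n(\Gamma)<T^m(\Gamma)$, and in the same way $n\rho<m$. As $F$ and
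$T$ preserve the order and $\Gamma<T(\Gamma)$, the lines
\[
T^kF^i(\Gamma),\qquad k\in\Z,\quad 0\leq i<q+q',
\]
are ordered exactly like the numbers $k+i\rho$. This is the assertion
about the cyclic order.
\end{proof}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:powers}]
Suppose that an essential circle $C$ is disjoint from $f^n(C)$. After
exchanging $f$ and $f^{-1}$ if needed, $f^n(C)$ lies above $C$. Take a
continuous function $\varphi:\A\to[0,1]$ equal to $0$ on and below $C$,
and to $1$ on and above $f^n(C)$. For every $z$ we have $\varphi(z)=0$
or $\varphi(f^n(z))=1$. So $\varphi(f^n(z))\geq\varphi(z)$, with
equality only if both numbers are integers. The function
$\psi=\sum_{0\leq j,k<n}\varphi\circ f^{j+k}$ satisfies
\[
\psi(f(z))-\psi(z)
=\sum_{k=0}^{n-1}\bigl(\varphi(f^{n+k}(z))-\varphi(f^k(z))\bigr).
\]
If this sum vanishes, then $\varphi(f^i(z))$ is an integer for
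$0\leq i<2n$, and so is $\psi(z)$. Hence $K=\psi^{-1}(\frac12)$ is
disjoint from $f(K)$.

Since $\psi=0$ near $S$ and $\psi=n^2$ near $N$, the set $K$ is compact
and separates the ends. Let $P$ be a compact subsurface that is a
neighborhood of $K$, small enough that $f(P)\cap P=\emptyset$. The
boundary of $P$ is a finite union of disjoint circles and separates the
ends, so one of these circles is essential. This contradicts the
intersection property of $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:oneside}]
Put $H=T^{-m}F^n$ in the first case and $H=T^mF^{-n}$ in the second, so
that $\Gamma<H(\Gamma)$. The closed sets $\Cl(L(\Gamma))$ and
$\Cl(R(H(\Gamma)))$ are disjoint. Take a continuous function
$\varphi:\R^2\to[0,1]$ equal to $0$ on the former and to $1$ on the
latter. For every $z$ we have $\varphi(z)=0$ or $\varphi(H(z))=1$, so
$\varphi\circ H\geq\varphi$. Put
\[
u_0=\sum_{k<0}\varphi\circ T^k+\sum_{k\geq0}(\varphi\circ T^k-1).
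\]
By \eqref{eq:sides}, on a given compact set all but finitely many terms
vanish. Thus $u_0$ is continuous, and shifting the index gives
$u_0\circ T=u_0+1$. As $H$ commutes with $T$, we also have
$u_0\circ H\geq u_0$. This says that $u_0\circ F^n-u_0$ is $\geq m$ in
the first case and $\leq m$ in the second. The angle function
$u=\frac1n\sum_{k=0}^{n-1}u_0\circ F^k$ has displacement
$\frac1n(u_0\circ F^n-u_0)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
Choose $\varepsilon>0$ with $Du\geq a+\varepsilon$ and
$Dv\leq b-\varepsilon$. Put
\[
w_n=\min\bigl(u\circ F^n-na,\ v\circ F^n-nb\bigr),
\qquad w=\sup_{n\in\Z}w_n .
\]
Each $w_n$ is an angle function. For $n\geq0$ we have
\[
w_n\leq v\circ F^n-nb\leq v-n\varepsilon,\qquad
w_{-n}\leq u\circ F^{-n}+na\leq u-n\varepsilon .
\]
So on a given compact set, $w_n<w_0$ for all but finitely many
$n\in\Z$. Thus $w$ is locally the maximum of finitely many $w_n$, and
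it is an angle function. Finally, the definition of $w_n$ gives
\[
w_{n+1}+a\leq w_n\circ F\leq w_{n+1}+b .
\]
Taking the supremum over $n$, we get $w+a\leq w\circ F\leq w+b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $u$ be the given angle function, and let $\eta(z)>0$ be the
distance from $Du(z)$ to $\R\setminus I$. The functions $u-p_1$ and
$\eta$ are lifts of continuous functions on $\A$. A partition of unity
on $\A$ therefore gives a $C^\infty$ angle function $w$ with
$|w-u|<\frac12\min(\eta,\eta\circ F^{-1})$. Then $|Dw-Du|<\eta$, so
$Dw$ takes its values in $I$.

The function $w$ induces a smooth map $\theta:\A\to\R/\Z$, whose
restriction to the circle $C=\R/\Z\times\{0\}$ has degree one. By
Sard's theorem, $\theta$ and $\theta|_C$ have a common regular value
$c$. The components of $\theta^{-1}(c)$ are circles and properly
embedded lines. They are transverse to $C$, and the total number of
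crossings is odd because the degree is one. So some component $\gamma$
crosses $C$ an odd number of times. It must be a line whose two ends
lie on opposite sides of $C$, that is, an essential line. On a
component of $\pi^{-1}(\gamma)$, the function $w$ is constant modulo
$\Z$, hence constant. Subtracting this constant from $w$ finishes the
proof.
\end{proof}

\section{Weak rotation numbers}

The \emph{weak rotation set} $\Rotw(F)$ of \cite[Section 5]{W} consists
of all limits in $[-\infty,+\infty]$ of sequences
\[
\frac{p_1(F^{n_k}(z_k))-p_1(z_k)}{n_k},
\]
where $n_k\to+\infty$ and the points $\pi(z_k)$ and
$\pi(F^{n_k}(z_k))$ stay in a compact subset of $\A$. If $f$ has the
intersection property, this set is nonempty, since by Lemma
\ref{lem:powers} an essential circle meets each of its iterates. The
next statement therefore contains \cite[Theorem 17]{W}. It does not
assume the intersection property, and its proof does not use Theorem
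\ref{thm:GS}.

\begin{thm}\label{thm:weak}
If $\Rotw(F)$ is a nonempty subset of a Farey interval $I$, then the
conclusion of Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
The proof of \eqref{eq:rho} applies to any $\rho_0\in\Rotw(F)$. So
Steps 2 and 3 of Section 3 go through unchanged once we have an angle
function with displacement in $I$.

Write $I=\,]\alpha,\beta[$ and $c_n=\max(n\alpha,n\beta)$ for $n\in\Z$.
Let $B_i=\R\times[-i,i]$ for $i\geq1$. By hypothesis there are
$\varepsilon_i>0$ and $N_i\geq1$ such that
$\frac1n(p_1(F^n(z))-p_1(z))$ lies in
$[\alpha+\varepsilon_i,\beta-\varepsilon_i]$ whenever $z,F^n(z)\in B_i$
and $n\geq N_i$. Exchanging $z$ and $F^n(z)$ gives the same for
$n\leq-N_i$. Hence
\begin{equation}\label{eq:weak}
p_1(F^n(z))-c_n\leq p_1(z)-\varepsilon_i|n|
\qquad\text{if }z,F^n(z)\in B_i\text{ and }|n|\geq N_i .
\end{equation}
For $j\geq1$ put
\[
g_j(x,y)=e^x\max(0,j-|y|),\qquad
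E_j=\sum_{n\in\Z}e^{-c_n}\,g_j\circ F^n .
\]
By \eqref{eq:weak}, used with $i\geq j$, this series converges
uniformly on compact sets. Choose $\lambda_j>0$ such that
$\lambda_jE_j\leq2^{-j}$ on $[-j,j]^2$. Then $E=\sum_j\lambda_jE_j$ is
continuous and $E\circ T=eE$. With $g=\sum_j\lambda_jg_j$, which is
positive everywhere, we have
\[
E=\sum_{n\in\Z}e^{-c_n}\,g\circ F^n,\qquad
E\circ F=\sum_{n\in\Z}e^{c_n-c_{n-1}}\,e^{-c_n}\,g\circ F^n .
\]
The difference $c_n-c_{n-1}$ is $\alpha$ for $n\leq0$ and $\beta$ for
$n\geq1$. All terms are positive, so $e^\alpha E<E\circ F<e^\beta E$.
Thus $\log E$ is an angle function with displacement in $I$.
\end{proof}

\end{document}
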